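\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem*{Prob}{Problem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\G{\mathcal G}
\def\M{\mathcal M}
\def\V{\mathcal V}

\begin{document}

\title{On the integers of the form $a^n\bmod n$ and $F_n\bmod n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham's conjecture on the congruence $2^n\equiv k\pmod n$ predicts that
every non-negative integer other than $1$ occurs as $2^n\bmod n$. We show
that a positive proportion of the integers occur. More generally, for every
$a\geq2$ and $t\geq1$, a positive proportion of the integers in any
arithmetic progression occur at least $t$ times as $a^n\bmod n$, even within
intervals of length $x^{7/12+\varepsilon}$ near $x$. The residues
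$F_n\bmod n$ of the Fibonacci numbers also have positive lower density.
\end{abstract}

\maketitle

\section{Introduction}

Write $u\bmod n$ for the least non-negative residue of $u$ modulo $n$, and
for an integer $a\geq2$ put
$$
\V_a=\{a^n\bmod n:\ n\geq1\}.
$$
It is elementary that $1\notin\V_2$. Graham conjectured that there is no other
obstruction (see \cite{ErdosGraham}, \cite[F10]{Guy} and
\cite[Problem 479]{Bloom}):

\medskip
{\it For every integer $k\neq1$, the congruence $2^n\equiv k\pmod n$ has
infinitely many solutions $n$.}
\medskip

\noindent Erd\H os and Graham \cite{ErdosGraham} report that Graham,
D.~H. Lehmer and E.~Lehmer proved this for $k=-1$ and for $k=2^i$ with
$i\geq1$.

Small solutions are easy to find, since any prime factor of $k-2$ is one. The
difficulty is to find a solution $n>k$, that is, to show that $k\in\V_2$. For
$k=3$ the first such solution is the Lehmers' $n=4700063497$. The conjecture
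that $\V_2$ omits only $1$ is recorded in \cite{OEIS}, and computer searches
have confirmed it for $k\leq1000$. Individual families supply further
elements. For example,
$$
2^{5p}\bmod 5p=p+32\qquad\text{for every prime }p\equiv11\pmod{20},
$$
which gives $\gg x/\log x$ elements of $\V_2$ up to $x$.

The closest theoretical work is that of Cilleruelo, Kumchev, Luca, Ru\'e and
Shparlinski \cite{CKLRS}. In 2013 they proved that, for large $N$, the
fractional parts $\{a^n/n\}$ with $n\leq N$ meet every subinterval of $[0,1]$
of length $N^{-0.475}$. This concerns the size of $a^n\bmod n$ relative to
$n$. As far as we know, it has remained open whether the residues themselves
form a positive proportion of the integers. We answer this question.

\begin{Thm}\label{density}
For every integer $a\geq2$, the lower density of $\V_a$ is positive.
\end{Thm}

Graham's conjecture also predicts that the values are repeated, and that they
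avoid no residue class and no long interval. In these directions we prove the
following.

\begin{Thm}\label{multiplicity}
Let $a\geq2$, $q\geq1$ and $r$ be integers, and let $7/12<\theta\leq1$. There
is a constant $c=c(a,q,\theta)>0$ with the following property. For every
integer $t\geq1$ and all sufficiently large $x$, there are at least
$c^tx^\theta$ integers
$$
k\in(x,x+x^\theta],\qquad k\equiv r\pmod q,
$$
for which the equation $a^n\bmod n=k$ has at least $t$ solutions $n$.
\end{Thm}

These theorems fall short of Graham's conjecture itself. They do not give
density one, and they do not give infinitely many solutions for any fixed
$k$.

The method is not confined to powers. Let $F_n$ be the $n$-th Fibonacci number.

\begin{Thm}\label{fibonacci}
The lower density of $\{F_n\bmod n:\ n\geq1\}$ is positive.
\end{Thm}

We take $n=mp$, where $p$ is a prime larger than $k$ and $m\asymp\log k$. Then
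$a^n\bmod n=k$ holds if and only if
$$
p\mid a^m-k\qquad\text{and}\qquad a^{mp}\equiv k\pmod m.
$$
This reduction is familiar from numerical searches, and indices of this shape
are also used in \cite{CKLRS}. We count the solutions by the second moment
method of Romanoff \cite{Romanoff}, which Luca and Pomerance
\cite{LucaPomerance} applied in a similar way to the values of $\sigma(n)-n$.
The obstacle here is the second condition, in which the prime $p$, itself a
function of $k$, appears in the exponent. We handle it by requiring
$a^m-k=i\ell p$, with $i$ small and $\ell$ a prime of intermediate size. The
factor $i$ provides enough values of $k$, and the sum over $\ell$ spreads $p$
over the residue classes.

Throughout, $p$, $\ell$, $\ell'$, $P$ and $\pi$ denote primes. Round and square
brackets denote the greatest common divisor and the least common multiple, and
$\tau$ is the divisor function.

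\section{Proof of Theorem \ref{density}}

We use three standard estimates.

\begin{Lem}\label{tools}
{\rm(a)} Fix $\varepsilon,B>0$. As $y\to\infty$, uniformly for
$y^{7/12+\varepsilon}\leq h\leq y$, $W\leq(\log y)^B$ and $(v,W)=1$,
$$
|\{p\in[y,y+h):\ p\equiv v\pmod W\}|\sim\frac{h}{\varphi(W)\log y}.
$$

{\rm(b)} If $z\geq2$, $W\leq\sqrt z$ and $(v,W)=1$, then
$$
\sum_{\substack{z<\ell\leq z^2\\ \ell\equiv v\ ({\rm mod}\ W)}}\frac1\ell
\ll\frac1{\varphi(W)}.
$$

{\rm(c)} Let $Y\geq z\geq2$. For each $P\leq z$, delete $\omega(P)\leq2$
residue classes modulo $P$. Then the number of integers that remain in any
interval of length $Y$ is
$$
\ll Y\prod_{P\leq z}\bigg(1-\frac{\omega(P)}P\bigg).
$$
The constants in {\rm(b)} and {\rm(c)} are absolute.
\end{Lem}

Part (a) is Huxley's theorem \cite{Huxley} when $W=1$. In general it is
contained in the Bombieri--Vinogradov theorem for short intervals
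\cite{PPS,Timofeev}. Part (b) follows from the Brun--Titchmarsh inequality by
partial summation. Part (c) is Brun's upper bound sieve
\cite[Theorem 2.2]{HR}.

With Section 4 in mind, we work with a sequence $(u_n)_{n\geq1}$ of positive
integers which is eventually strictly increasing and has the following
properties.
\begin{itemize}
\item[(i)] There is $\alpha>1$ such that $u_n\asymp\alpha^n$.
\item[(ii)] There is an integer $D\geq1$ such that $u_{mp}\equiv u_m\pmod p$
for all $m\geq1$ and all $p\equiv1\pmod D$.
\item[(iii)] For each $m\geq1$ there is a positive integer $T(m)\leq m^2$ such
that, for $v\geq1$, the residue $u_{mv}\bmod m$ depends only on
$v\bmod T(m)$.
\end{itemize}

Fix $7/12<\theta\leq1$, and put
$$
\delta=\frac{\theta-7/12}{10},\qquad H=x^\theta,\qquad z=x^\delta,\qquad
I=(x,x+H].
$$
Then $\delta\leq1/24$ and $H\geq z^{24}$. Fix also a residue class $\rho$
modulo $Q$. In this section the implied constants may depend on the sequence
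and on $\theta$, but not on $Q$ or $\rho$. We always assume that $x$ is large
in terms of all these data. Let
$$
J=\{m\geq1:\ xz^4\leq u_m\leq xz^5\}.
$$
By (i), the set $J$ consists of $\asymp\log x$ consecutive integers, each of
size $\asymp\log x$.

For $m\in J$, let $S_m$ be the set of integers $k\in I$ with
$k\equiv\rho\pmod Q$ for which there is a factorization
\begin{equation}\label{factor}
u_m-k=i\ell p,\qquad 1\leq i\leq z,\quad z<\ell\leq z^2,\quad
p\equiv1\pmod D,
\end{equation}
such that
\begin{equation}\label{twist}
u_{mp}\equiv k\pmod m.
\end{equation}
In \eqref{factor} we have $p\geq(xz^4-2x)/z^3>2x$. Thus $p$ and $\ell$ are the
two largest prime factors of $u_m-k$, and the factorization is unique. By (ii),
$u_{mp}\equiv u_m\equiv k\pmod p$. Since $p>m$ and $p>k$, it follows that
\begin{equation}\label{value}
u_{mp}\bmod mp=k\qquad(k\in S_m).
\end{equation}
Moreover $p$ is the largest prime factor of $mp$, so different values of $m$
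give different indices $mp$.

Call $m\in J$ {\it admissible} if $u_{mv}\equiv\rho\pmod{(m,Q)}$ for every
$v\geq1$.

\begin{Lem}\label{first}
If $m\in J$ is admissible, then $|S_m|\gg H/[m,Q]$.
\end{Lem}

\begin{proof}
Put $K=[m,Q]$ and $W=DQmT(m)$. Then $K\mid W$ and $W\leq(\log x)^4$. Let
$1\leq v\leq W$ satisfy $(v,W)=1$ and $v\equiv1\pmod D$. There are
$\varphi(W)/\varphi(D)$ such $v$. By admissibility, there is a class
$\kappa(v)$ modulo $K$ with
$$
\kappa(v)\equiv\rho\pmod Q,\qquad \kappa(v)\equiv u_{mv}\pmod m.
$$

Choose any $\ell\in(z,z^2]$, and then any positive integer $i\leq z$ with
$$
i\ell v\equiv u_m-\kappa(v)\pmod K.
$$
As $(\ell v,K)=1$, this confines $i$ to exactly one class modulo $K$. The sum
of $1/i$ over these $i$ is therefore at least
$$
\sum_{s\leq z/K}\frac1{sK}\gg\frac{\log x}K.
$$

Finally choose $p\equiv v\pmod W$ in $[y,y+h)$, where
$$
y=\frac{u_m-x-H}{i\ell},\qquad h=\frac H{i\ell}.
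$$
We have $2x\leq y\leq x^{1+4\delta}$ and
$$
y\geq h\geq x^{7/12+7\delta}\geq y^{7/12+\delta}.
$$
So Lemma \ref{tools}(a) gives $\gg H/(i\ell\varphi(W)\log x)$ choices of $p$.

The integer $k=u_m-i\ell p$ lies in $I$ and is congruent to $\kappa(v)$ modulo
$K$. By (iii), $u_{mp}\equiv u_{mv}\equiv k\pmod m$. Hence $k\in S_m$. Since
\eqref{factor} is unique, different choices of $(v,\ell,i,p)$ give different
$k$. Therefore
$$
|S_m|\gg\frac{\varphi(W)}{\varphi(D)}\cdot\frac H{\varphi(W)\log x}\cdot
\frac{\log x}K\sum_{z<\ell\leq z^2}\frac1\ell\gg\frac HK.
$$
This proves the lemma.
\end{proof}

For an integer $\kappa$, let $w_m(\kappa)$ be the proportion of the reduced
classes $v$ modulo $T(m)$ for which $u_{mv}\equiv\kappa\pmod m$. Here and below
we use positive representatives $v$. The proportion is unchanged if $T(m)$ is
replaced by a multiple. Define
$$
\beta(m,m')=\sum_{\kappa\bmod[m,m']}w_m(\kappa)w_{m'}(\kappa).
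$$
By the Chinese remainder theorem, $\beta(m,m')$ is the probability that
\begin{equation}\label{compatible}
u_{mv}\equiv u_{m'v'}\pmod{(m,m')}
\end{equation}
when $v$ and $v'$ are independent, uniformly chosen reduced classes modulo
$T(m)$ and $T(m')$. In particular $\beta(m,m')\leq1$.

The next lemma is the main step. Its proof partitions the integers according
to the small prime factors of $u_m-k$ and $u_{m'}-k$, in the manner of the
Kubilius model \cite{Kubilius}.

\begin{Lem}\label{second}
For distinct $m,m'\in J$,
$$
|S_m\cap S_{m'}|\ll\frac{H\beta(m,m')}{[m,m',Q]}+\frac Hz.
$$
\end{Lem}

\begin{proof}
For $k\in S_m\cap S_{m'}$, write $u_m-k=i\ell p$ and $u_{m'}-k=i'\ell'p'$ as in
\eqref{factor}. If $\ell=\ell'$, then $\ell$ divides $u_m-u_{m'}$. This is a
non-zero integer of absolute value at most $xz^5$, so it has $O(1)$ prime
factors exceeding $z$. Each of them accounts for at most $H/z+1$ values of $k$.
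From now on we count only those $k$ with $\ell\neq\ell'$.

Put $W=Qmm'T(m)T(m')$, so that $W\leq(\log x)^7\leq\sqrt z$. Consider the
triples $(i,i',b)$ of integers with
$$
1\leq i,i'\leq z,\quad 0\leq b<Wii',\quad b\equiv\rho\pmod Q,\quad
i\mid u_m-b,\quad i'\mid u_{m'}-b.
$$
The {\it cell} $C=C(i,i',b)$ is the set of all integers $k\equiv b\pmod{Wii'}$
such that neither $(u_m-k)/i$ nor $(u_{m'}-k)/i'$ is divisible by a prime
$P\leq z$. Every element of $S_m\cap S_{m'}$ lies in a cell. If $k\in C$, then
$i$ is the largest divisor of $u_m-k$ composed of primes at most $z$, and
likewise for $i'$. Thus $k$ determines $(i,i',b)$, and the cells are pairwise
disjoint.

Fix a non-empty cell $C$. Writing $k=b+Wii's$, we have
\begin{equation}\label{forms}
\frac{u_m-k}i=y-Wi's,\qquad \frac{u_{m'}-k}{i'}=y'-Wis,
\end{equation}
where $y=(u_m-b)/i$ and $y'=(u_{m'}-b)/i'$. Since $C$ is non-empty, neither of
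these polynomials in $s$ vanishes identically modulo any $P\leq z$. Hence
$(yy',W)=1$, and the product of the two polynomials has $\omega(P)\leq2$ roots
modulo $P$. The natural density of $C$ is
$$
d(C)=\frac1{Wii'}\prod_{P\leq z}\bigg(1-\frac{\omega(P)}P\bigg).
$$

Fix distinct $\ell,\ell'\in(z,z^2]$. Neither divides $Wii'$. So the conditions
$\ell\mid u_m-k$ and $\ell'\mid u_{m'}-k$ say that $s=s_0+\ell\ell's_1$ for a
fixed integer $s_0$. The condition $k\in I$ puts $s_1$ in an interval of length
$$
\frac H{Wii'\ell\ell'}\geq\frac H{z^7}\geq z.
$$
The condition $k\in C$ excludes exactly $\omega(P)$ classes of $s_1$ modulo
each $P\leq z$. By Lemma \ref{tools}(c),
\begin{equation}\label{cell}
|\{k\in C\cap I:\ \ell\mid u_m-k,\ \ell'\mid u_{m'}-k\}|
\ll\frac{H\,d(C)}{\ell\ell'}.
\end{equation}

Now we use \eqref{twist}. Let $k\in C\cap S_m\cap S_{m'}$. Then
$\ell p\equiv y\pmod W$ by \eqref{forms}, and $u_{mp}\equiv k\equiv b\pmod m$.
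The map $\ell\mapsto y\ell^{-1}$ permutes the reduced classes modulo $W$.
Therefore $\ell$ lies in a set of $w_m(b)\varphi(W)$ reduced classes modulo $W$
which does not depend on $k\in C$. Similarly $\ell'$ lies in a set of
$w_{m'}(b)\varphi(W)$ reduced classes. Summing \eqref{cell} by Lemma
\ref{tools}(b), we find that $C$ contributes
$$
\ll H\,d(C)\,w_m(b)\,w_{m'}(b).
$$

It remains to sum over the cells. Since $[m,m',Q]\mid W$, each cell lies in a
single class $\kappa$ modulo $[m,m',Q]$, and $\kappa\equiv\rho\pmod Q$. The
cells in this class are disjoint, so their densities add up to at most
$1/[m,m',Q]$. The total is therefore
$$
\ll\frac H{[m,m',Q]}
\sum_{\substack{\kappa\bmod[m,m',Q]\\ \kappa\equiv\rho\ ({\rm mod}\ Q)}}
w_m(\kappa)w_{m'}(\kappa).
$$
The classes $\kappa$ in this sum are distinct modulo $[m,m']$. Hence the sum is
at most $\beta(m,m')$.
\end{proof}

The trivial bound $\beta\leq1$ would lose a factor $\log\log x$, which is the
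average order of $(m,m')$ on $J\times J$. The following lemma allows us to
recover it.

\begin{Lem}\label{gcd}
Let $\G$ be a set of primes which, for every $y\geq2$, omits at most
$C_0y^{5/6}$ primes up to $y$. For each $P\in\G$, let $f_P$ be an integer with
$f_P\geq P^{1/6}$ and $P\nmid f_P$. If $(m,m')>1$ and its largest prime factor
$P$ lies in $\G$, put
$$
\gamma(m,m')=\sqrt{(f_P,m)/f_P}.
$$
Otherwise put $\gamma(m,m')=1$. Then for $Y,Y'\geq1$,
$$
\sum_{m\leq Y}\sum_{m'\leq Y'}(m,m')\,\gamma(m,m')\ll_{C_0}YY'.
$$
\end{Lem}

\begin{proof}
Group the pairs according to $g=(m,m')$. The value $g=1$ contributes at most
$YY'$. For $g>1$, let $P^+(g)$ be the largest prime factor of $g$. If
$P\nmid d$, Mertens' theorem gives
\begin{equation}\label{mertens}
\sum_{\substack{P^+(g)=P\\ d\mid g}}\frac1g\ll\frac{\log P}{Pd}.
\end{equation}
Each $g$ contributes at most $YY'/g$. By partial summation, the $g$ with
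$P^+(g)\notin\G$ therefore contribute
$$
\ll YY'\sum_{P\notin\G}\frac{\log P}P\ll_{C_0}YY'.
$$

Suppose that $P^+(g)=P\in\G$, and write $f=f_P$ and $m=gm_1$. Then
$(f,m)\leq(f,g)(f,m_1)$, and
$$
\sum_{m_1\leq Y/g}\sqrt{(f,m_1)}\leq\sum_{d\mid f}\sqrt d\,\frac Y{gd}
\leq\frac{\tau(f)Y}g.
$$
There are at most $Y'/g$ choices of $m'$. By \eqref{mertens}, all the $g$ with
$P^+(g)=P$ together contribute at most
$$
YY'\frac{\tau(f)}{\sqrt f}\sum_{P^+(g)=P}\frac{\sqrt{(f,g)}}g
\ll YY'\frac{\tau(f)^2}{\sqrt f}\cdot\frac{\log P}P
\ll YY'\frac{\log P}{P^{19/18}}.
$$
In the last step we used $\tau(f)^2\ll f^{1/6}$ and $f\geq P^{1/6}$. The sum
over $P$ converges.
\end{proof}

Combining the three lemmas gives a general criterion.

\begin{Thm}\label{criterion}
Let $(u_n)$ be as above. Suppose that $\beta(m,m')\ll\gamma(m,m')$ for some
choice of $\G$ and $(f_P)$ as in Lemma \ref{gcd}. Then, for every fixed
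$7/12<\theta\leq1$ and all large $x$, the interval $(x,x+x^\theta]$ contains
$\gg x^\theta$ integers of the form $u_n\bmod n$.
\end{Thm}

\begin{proof}
Take $Q=1$, so that every $m\in J$ is admissible. Let $R(k)$ be the number of
$m\in J$ with $k\in S_m$. By Lemma \ref{first},
$$
N:=\sum_kR(k)\gg H\sum_{m\in J}\frac1m\gg H.
$$
By Lemmas \ref{second} and \ref{gcd},
$$
\sum_kR(k)^2-N\ll\frac H{(\log x)^2}\sum_{m,m'\in J}(m,m')\gamma(m,m')
+\frac{H(\log x)^2}z\ll H.
$$
By the Cauchy--Schwarz inequality, the number of $k$ with $R(k)\geq1$ is at
least $N^2/(N+O(H))\gg H$. Each such $k$ has the required form by
\eqref{value}.
\end{proof}

To check the hypothesis on $\beta$, we use a simple observation.

\begin{Lem}\label{order}
Let $\xi$ be an element of order $e$ in a group, and let $v$ be a uniformly
chosen reduced class modulo a multiple of $e$. Then $\xi^{mv}$ takes any given
value with probability at most $\sqrt{2(e,m)/e}$.
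\end{Lem}

\begin{proof}
The element $\xi^m$ has order $s=e/(e,m)$, and $\xi^{mv}$ is uniformly
distributed on the $\varphi(s)$ generators of $\langle\xi^m\rangle$. Now use
$\varphi(s)\geq\sqrt{s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The sequence $u_n=a^n$ satisfies (i), and it satisfies (ii) with $D=1$ by
Fermat's theorem. It satisfies (iii) with $T(m)=\varphi(m)$. Indeed, let
$P^j\,\|\,m$. If $P\mid a$, then $a^{mv}\equiv0\pmod{P^j}$ for all $v\geq1$. If
$P\nmid a$, then Euler's theorem applies.

For $P\nmid a$, let $e_P$ be the order of $a$ modulo $P$. A prime with
$e_P\leq y^{1/3}$ divides $\prod_{e\leq y^{1/3}}(a^e-1)$. Hence
\begin{equation}\label{smallorder}
|\{P:\ P\nmid a,\ e_P\leq y^{1/3}\}|\ll y^{2/3}.
\end{equation}
So Lemma \ref{gcd} applies with $f_P=e_P$ and
$\G=\{P:\ P\nmid a,\ e_P\geq P^{1/6}\}$.

Suppose that $P\mid(m,m')$ and $P\nmid a$. For each fixed $v'$, the congruence
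\eqref{compatible} prescribes $a^{mv}$ modulo $P$. By Lemma \ref{order},
\begin{equation}\label{beta}
\beta(m,m')\leq\sqrt{2(e_P,m)/e_P}.
\end{equation}
Together with $\beta\leq1$, this gives $\beta\leq\sqrt2\,\gamma$. Theorem
\ref{criterion} with $\theta=1$ now shows that $|\V_a\cap(x,2x]|\gg x$ for all
large $x$.
\end{proof}

\section{Proof of Theorem \ref{multiplicity}}

We keep $u_n=a^n$ and the notation of Section 2. To increase the number of
solutions, we restrict $k$ to a class in which part of the congruence
\eqref{twist} holds automatically.

Fix a prime $\lambda>aq$ and a prime factor $\pi$ of $(a^\lambda-1)/(a-1)$. If
$a\equiv1\pmod\pi$, then this quotient is congruent to $\lambda$ modulo $\pi$.
That would give $\pi=\lambda$ and $\lambda\mid a-1$, which is impossible. So
$a$ has order $\lambda$ modulo $\pi$, and $\pi>\lambda>q$. In particular $q$,
$\lambda$ and $\pi$ are pairwise coprime, and
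\begin{equation}\label{lift}
a^{\lambda\pi^b}\equiv1\pmod{\pi^b}\qquad(b\geq1).
\end{equation}

Let $A$ be a positive integer, to be chosen in terms of $t$. Put $Q=q\pi^A$,
and define $\rho$ by
$$
\rho\equiv r\pmod q,\qquad \rho\equiv1\pmod{\pi^A}.
$$
In this section all constants may depend on $a$, $q$ and $\theta$, but not on
$A$. We take $x$ large in terms of $A$.

For $1\leq b\leq A$, let
$$
\M_b=\{h\geq1:\ \pi^bh\in J,\ \lambda\mid h,\ (h,q\pi)=1\}.
$$
This set has $\gg\pi^{-b}\log x$ elements, each of size
$\asymp\pi^{-b}\log x$. The integers $m=\pi^bh$ with $1\leq b\leq A$ and
$h\in\M_b$ are distinct. Each has $(m,Q)=\pi^b$, so it is admissible by
\eqref{lift}. For two such integers $m=\pi^bh$ and $m'=\pi^{b'}h'$, we have
$$
[m,Q]=Qh,\qquad [m,m',Q]=Q[h,h'].
$$
Let $R(k)$ be the number of these $m$ for which $k\in S_m$. By Lemma
\ref{first}, there is $c_1>0$ such that
\begin{equation}\label{mean}
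N:=\sum_kR(k)=\sum_{b=1}^A\sum_{h\in\M_b}|S_{\pi^bh}|\geq c_1A\,\frac HQ.
\end{equation}

For the second moment we need a bound on $\beta$ which is uniform in $b$ and
$b'$. For $P\nmid a\pi$, let $f_P$ be the largest divisor of $e_P$ coprime to
$\pi$. Then $f_P\mid P-1$. Put
$$
\G=\{P:\ P\nmid a\pi,\ f_P\geq P^{1/6}\}.
$$
Let $P\leq y$ be a prime outside $\G$ with $P\nmid a\pi$. Then either
$e_P\leq y^{1/3}$ or $e_P/f_P>y^{1/6}$. By \eqref{smallorder}, the first case
occurs for $O(y^{2/3})$ primes. In the second case $P-1$ is divisible by the
least power of $\pi$ exceeding $y^{1/6}$, and this occurs for at most $y^{5/6}$
primes. Thus Lemma \ref{gcd} applies to $\G$ and $(f_P)$. Let $\gamma$ be the
corresponding function.

Suppose that $(h,h')>1$ and that its largest prime factor $P$ lies in $\G$.
Then $P\mid(m,m')$, and
$$
\frac{e_P}{(e_P,\pi^bh)}\geq\frac{f_P}{(f_P,h)}.
$$
So \eqref{beta} gives $\beta(m,m')\leq\sqrt2\,\gamma(h,h')$. In all other cases
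this inequality is trivial. By Lemma \ref{gcd}, for every pair $b,b'$,
$$
\sum_{h\in\M_b}\sum_{h'\in\M_{b'}}\frac{\beta(\pi^bh,\pi^{b'}h')}{[h,h']}
\ll\frac{\pi^{b+b'}}{(\log x)^2}
\sum_{h\in\M_b}\sum_{h'\in\M_{b'}}(h,h')\gamma(h,h')\ll1.
$$
Now sum the bound of Lemma \ref{second} over $m\neq m'$. The terms $H/z$
contribute $O(H(\log x)^2/z)$, which is at most $H/Q$ for large $x$. Hence
there is $c_2>0$ such that
\begin{equation}\label{square}
\sum_kR(k)^2\leq N+c_2A^2\,\frac HQ.
\end{equation}

Take $A=\lceil4t/c_1\rceil$. The interval $I$ contains at most $2H/Q$ integers
$k\equiv\rho\pmod Q$. By \eqref{mean}, those with $R(k)<t$ contribute at most
$2tH/Q\leq N/2$ to $N$. The Cauchy--Schwarz inequality, together with
\eqref{square} and \eqref{mean}, now gives
$$
|\{k:\ R(k)\geq t\}|\geq\frac{N^2}{4(N+c_2A^2H/Q)}
\geq\frac{c_1^2}{4(c_1+c_2)}\cdot\frac HQ.
$$
Since $Q\leq q\pi^{1+4t/c_1}$, the right side is at least $c^tH$ for a suitable
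$c=c(a,q,\theta)>0$. Each $k$ counted here lies in $I$ and satisfies
$k\equiv r\pmod q$. By \eqref{value}, it equals $a^n\bmod n$ for at least $t$
distinct indices $n$.\qed

\section{The integers of the form $F_n\bmod n$}

\begin{proof}[Proof of Theorem \ref{fibonacci}]
We apply Theorem \ref{criterion} to $u_n=F_n$. Property (i) holds with
$\alpha=(1+\sqrt5)/2$. The pairs $(F_n,F_{n+1})$ are purely periodic modulo
$m$, with period at most $m^2$. This gives (iii).

For $P\neq5$, the polynomial $X^2-X-1$ has distinct roots $\xi$ and
$\eta=-\xi^{-1}$ in $\mathbb F_{P^2}$, and in this field
\begin{equation}\label{binet}
(\xi-\eta)F_n=\xi^n-\eta^n.
\end{equation}
If $P\equiv1\pmod5$, then $5$ is a square modulo $P$, so both roots lie in
$\mathbb F_P$. Then \eqref{binet} gives $F_{mP}\equiv F_m\pmod P$. Thus (ii)
holds with $D=5$.

For each $P\neq5$, fix a root $\xi$ and let $f_P$ be its multiplicative order.
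Then $f_P\mid P^2-1$, so $P\nmid f_P$. If $f_P=e$, then $P$ divides the norm of
$\alpha^e-1$. This norm is a non-zero integer of absolute value at most
$2\alpha^e$, so it has $O(e)$ prime factors. Hence only $O(y^{2/3})$ primes
have $f_P\leq y^{1/3}$, and Lemma \ref{gcd} applies with
$$
\G=\{P\neq5:\ f_P\geq P^{1/6}\}.
$$

Let $P\in\G$ divide $(m,m')$. In \eqref{compatible} we may choose $v$ uniformly
among the reduced classes modulo $2f_PT(m)$. Then $v$ is odd, and
\eqref{binet} becomes
$$
(\xi-\eta)F_{mv}=X-(-1)^mX^{-1},\qquad X=\xi^{mv}.
$$
For each fixed $v'$, the congruence \eqref{compatible} prescribes the left
side, and so leaves at most two values of $X$. By Lemma \ref{order},
$$
\beta(m,m')\leq2\sqrt{2(f_P,m)/f_P}.
$$
Therefore $\beta\ll\gamma$, and Theorem \ref{criterion} with $\theta=1$
completes the proof.
\end{proof}

\begin{Rem}
The sum of $1/m$ over $J$ stays bounded as $x\to\infty$. For this reason one
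should not expect the indices $mp$ used above to represent almost all integers.
A natural next step towards Graham's conjecture is the following.
\end{Rem}

\begin{Prob}
Does the set $\{2^n\bmod n:\ n\geq1\}$ have density one?
\end{Prob}

\end{document}
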